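\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\trd}{trd}
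\DeclareMathOperator{\id}{id}

\begin{document}

\title[Generators of small amplitude]{Generators of small amplitude and equivariant motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant perfect complex, generator, hereditary exact category, geometric genus, full exceptional collection, equivariant (noncommutative) motives.}

\begin{abstract}
The amplitude of a triangulated category is the least integer $a$ for which some generator has no self-extensions in degrees $>a$. A full exceptional collection gives amplitude zero, and it forces the (equivariant) Chow motive to be of Lefschetz type. We study the next two values. Amplitude one forces Hodge level at most one, and we prove the converse for surfaces with an action of a finite group. In particular, a smooth projective surface is derived equivalent to a hereditary exact category if and only if its geometric genus is zero. In every dimension $n\geq 2$, the amplitude is smaller than $n$ if and only if there are no invariant $n$-forms. Finally, amplitude two places no restriction on the summands of the motive: the equivariant motive of every smooth projective variety is, up to a Tate twist, a direct summand of the motive of a rational variety of amplitude at most two.
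\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An object $E$ of a triangulated category $\cT$ is a {\em generator} if no proper thick subcategory of $\cT$ contains it. When the groups $\bigoplus_i\Ext^i(-,-)$ are finite dimensional, we define the {\em amplitude} of a non-zero object $E$ and of $\cT$ by
$$
\amp(E):=\max\{i \mid \Ext^i(E,E)\neq 0\},\qquad \amp(\cT):=\min\{\amp(E)\mid E\ \text{a generator}\}.
$$
Thus $\amp(\cT)\leq a$ says that $\cT$, if it has a dg enhancement and is idempotent complete, is the category of perfect modules over a dg algebra with no cohomology above degree $a$. The category of perfect complexes $\perf(X)$ of a smooth projective variety $X$ is generated by a vector bundle, so its amplitude is at most $\dim(X)$.

A category with a full exceptional collection has amplitude zero; see \S\ref{sub:gluing}. This is a very strong condition. Marcolli and Tabuada \cite{MT} showed that a full exceptional collection forces the rational Chow motive of $X$ to be a sum of powers of the Lefschetz motive $\mathbb{L}$. Given a finite group $\G$, Tabuada \cite[Thm.~1.2]{Tab} obtained the same conclusion for the $\G$-equivariant Chow motive $\mathfrak{h}^\G(X)_\bbQ$ when the collection consists of $\G$-invariant objects. Raedschelders and Stevenson \cite{RS} computed the noncommutative motive of an arbitrary smooth proper dg algebra of amplitude zero.

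In this article we ask how much vanishing of extensions is needed in order to constrain a motive, and whether a small motive produces such vanishing. An elementary degree count gives the first constraint. In characteristic zero, $\amp(\perf(X))\leq 1$ implies that $h^{p,q}(X)=0$ whenever $|p-q|\geq 2$; see Corollary \ref{cor:level}. Curves have amplitude at most one because their categories of coherent sheaves are hereditary. Our main result is that, for surfaces, the Hodge numbers are the only obstruction to being hereditary in a suitable sense. An exact category $\cE$ is called {\em hereditary} if $\Ext^2_\cE(-,-)=0$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective surface with a faithful $\G$-action, $\alpha\colon \G\times\G\to k^\times$ a $2$-cocycle, and $\perf^{\G,\alpha}(X)$ the category of $\alpha$-twisted $\G$-equivariant perfect complexes. The following conditions are equivalent:
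\begin{itemize}
\item[(i)] $H^0(X,\omega_X)^\G=0$;
\item[(ii)] $\perf^{\G,\alpha}(X)$ has amplitude at most one;
\item[(iii)] $\perf^{\G,\alpha}(X)$ is equivalent to the bounded derived category of a hereditary exact category.
\end{itemize}
\end{theorem}

When $\G$ is trivial, condition (i) reads $p_g(X)=0$. Hence Theorem \ref{thm:main} applies to Enriques, bielliptic, Dolgachev, Godeaux and Barlow surfaces, and to fake projective planes. It holds in every characteristic.

\begin{remark}[Abelian versus exact]
No surface is derived equivalent to a hereditary {\em abelian} category. Indeed, the indecomposable objects of such a derived category have no self-extensions of degree two, whereas a skyscraper sheaf has one. The classification theorems of Happel \cite{Happel} and Reiten--Van den Bergh \cite{RVdB} for hereditary abelian categories lead essentially to quivers and curves. Theorem \ref{thm:main} shows that any analogue for exact categories has to include all surfaces with $p_g=0$.
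\end{remark}

\begin{remark}[Bloch's conjecture]
Bloch's conjecture says that a complex surface with $p_g=0$ behaves like a curve at the level of Chow motives. A proof appears in the recent preprint \cite{OAI}. Theorem \ref{thm:main} is an analogous statement at the level of derived categories. We neither use nor reprove Bloch's conjecture.
\end{remark}

We deduce Theorem \ref{thm:main} from a result valid in all dimensions. It is stated for the $\G$-orders of Definition \ref{def:order}, which include $\cO_X$, $2$-cocycles, Azumaya algebras, and even Clifford algebras of conic bundles.

\begin{theorem}\label{thm:top}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with a faithful $\G$-action, and $\cA$ a $\G$-order on $X$.
\begin{itemize}
\item[(i)] If $H^0(X,\omega_X)^\G\neq 0$, then $\perf^\G(X,\cA)$ has amplitude $n$.
\item[(ii)] If $H^0(X,\omega_X)^\G=0$, then $\perf^\G(X,\cA)$ is generated by a torsion-free sheaf of amplitude at most $n-1$.
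\end{itemize}
\end{theorem}

In view of the cases $a=0,1$, one might expect amplitude $a$ to force Hodge level at most $a$. This fails as badly as possible for $a=2$. Let $U^\G(X)$ denote the $\G$-equivariant noncommutative Chow motive of $\perf(X)$, as defined in \cite[\S5]{Tab}.

\begin{theorem}\label{thm:two}
For every smooth projective $\G$-variety $X$ there exists a smooth projective rational $\G$-variety $Y$ such that:
\begin{itemize}
\item[(i)] $\perf(Y)$ and $\perf^\G(Y)$ have amplitude at most two;
\item[(ii)] $U^\G(X)$ is a direct summand of $U^\G(Y)$, and $\mathfrak{h}^\G(X)_\bbQ\otimes\mathbb{L}$ is a direct summand of $\mathfrak{h}^\G(Y)_\bbQ$.
\end{itemize}
\end{theorem}

Consequently, zero and one are the only values of the amplitude which bound the Hodge level.

\subsection*{Applications}
Lin and Zhang \cite{LZ} proved that a complex surface with a full exceptional collection of line bundles is rational. Hille and Perling \cite{HP} built tilting bundles on rational surfaces out of full exceptional collections of line bundles with no $\Ext^2$. If one keeps fullness and the vanishing of $\Ext^2$, and drops only semi-orthogonality, then rationality is replaced by the vanishing of $p_g$.

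\begin{theorem}\label{thm:lines}
Let $X$ be a smooth projective $\G$-surface. Then $p_g(X)=0$ if and only if there exist a blow-up $\widetilde X$ of $X$ at a finite $\G$-stable set of points, and eight $\G$-equivariant line bundles $N_1,\ldots,N_8$ on $\widetilde X$, such that $\bigoplus_i N_i$ generates $\perf(\widetilde X)$ and $\Ext^2(N_i,N_j)=0$ for all $i,j$.
\end{theorem}

When moreover $H^1(X,\cO_X)=0$, the $N_i$ are exceptional objects. Our second application concerns threefolds.

\begin{corollary}\label{cor:conic}
Assume that $\mathrm{char}(k)=0$. Let $Q\to X$ be a flat conic bundle, with $Q$ smooth and $X$ a smooth projective surface with $p_g(X)=0$. Then $\perf(Q)$ has amplitude at most one.
\end{corollary}

For example, the blow-up of a smooth cubic threefold along a line has amplitude exactly one.

\subsection*{Earlier work and limitations}
The removal of obstructions by elementary modifications at general points is a classical device in the deformation theory of sheaves on surfaces. See Artamkin \cite{Artamkin}, and de Jong \cite{dJ} for Azumaya algebras; Proposition \ref{prop:kill} is a version of it. The new point is that it can be applied to a generator without losing the property of being a generator. This needs an argument, because the skyscraper sheaves that undo the modifications have self-extensions in top degree and so cannot be added to the generator.

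Our results fall short of deciding which varieties have amplitude zero. In particular, they do not settle the conjecture of Lin, Zhang and Zhang \cite[Conj.~1.10]{LZZ} that a full exceptional collection forces rational connectedness. Nor do we know whether Hodge level at most one implies amplitude at most one in dimension $\geq 3$.

\subsection*{Notations}
The base field $k$ is algebraically closed, and $\G$ is a finite group whose order is invertible in $k$. Varieties are irreducible, and points are closed points. Modules are right modules. Functors between derived categories are derived. We write $\Ext^i(E,F)$ for $\Hom(E,F[i])$, and $\langle E\rangle$ for the smallest thick subcategory containing $E$.

\section{Background on generators}

In this section $\cT$ is a $k$-linear triangulated category in which $\bigoplus_i\Ext^i(E,F)$ is finite dimensional for all $E,F$.

\subsection{Gluing}\label{sub:gluing}

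\begin{lemma}\label{lem:gluing}
If $E\oplus F$ generates $\cT$ and $\Ext^\ast(F,E)=0$, then
$$\amp(\cT)\leq\max\{\amp(E),\amp(F)\}.$$
\end{lemma}

\begin{proof}
For $m\gg0$ we have $\Ext^i(E[-m],F)=\Ext^{i+m}(E,F)=0$ for all $i>0$. The generator $E[-m]\oplus F$ therefore has the required amplitude.
\end{proof}

By induction, a category with a full exceptional collection has amplitude zero.

\subsection{Hochschild homology}

\begin{lemma}\label{lem:HH}
Let $a\in\{0,1\}$ and let $A$ be a dg algebra with $H^i(A)=0$ for $i>a$. Then $HH_i(A)=0$ for $i<-a$.
\end{lemma}

\begin{proof}
The Hochschild complex has an exhaustive increasing filtration with graded pieces $A^{\otimes(r+1)}[r]$, $r\geq0$. The cohomology of the $r$-th piece lies in degrees at most $a(r+1)-r\leq a$. The same then holds for the whole complex, and $HH_i$ is its cohomology in degree $-i$.
\end{proof}

\begin{corollary}\label{cor:level}
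Assume that $\mathrm{char}(k)=0$. Let $X$ be a smooth projective $\G$-variety with $a:=\amp(\perf^\G(X))\leq1$. For every $\sigma\in\G$, with centralizer $C(\sigma)$, we have
$$H^q(X^\sigma,\Omega^p)^{C(\sigma)}=0\quad\text{whenever }|p-q|>a.$$
\end{corollary}

\begin{proof}
The dg category of equivariant perfect complexes is Morita equivalent to the endomorphism dg algebra of any generator, and Hochschild homology is Morita invariant; see \cite{Keller}. By \cite[Thm.~1.1]{Bara} and the Hochschild--Kostant--Rosenberg theorem, its $i$-th Hochschild homology is the sum of the spaces $H^q(X^\sigma,\Omega^p)^{C(\sigma)}$ with $p-q=i$, where $\sigma$ runs over representatives of the conjugacy classes. Lemma \ref{lem:HH} gives the vanishing for $p-q<-a$. Serre duality on the components of $X^\sigma$ then gives it for $p-q>a$.
\end{proof}

\subsection{Hereditary exact categories}
Let $\cE$ be an exact category. For $A,B\in\cE$, the group $\Hom_{D^b(\cE)}(A,B[i])$ vanishes for $i<0$ and is the Yoneda group $\Ext^i_\cE(A,B)$ for $i\geq0$; see \cite[App.~A]{Pos}. Every Yoneda class of positive degree is a product of classes of degree one. Hence, when $\cE$ is hereditary, $\Ext^i_\cE$ vanishes for all $i\geq2$.

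\begin{proposition}\label{prop:hereditary}
Let $\cC$ be an abelian category and $E\in\cC$ an object with $\Ext^i_\cC(E,E)=0$ for $i\geq2$. Let $\cE\subseteq\cC$ be the smallest full subcategory containing $E$ which is closed under extensions and direct summands. Then $\cE$ is hereditary, and $D^b(\cE)\to D^b(\cC)$ is an equivalence onto $\langle E\rangle$.
\end{proposition}

\begin{proof}
The long exact sequences show that $\Ext^i_\cC(A,B)=0$ for all $A,B\in\cE$ and $i\geq2$. Since $\cE$ is closed under extensions, $\Ext^1_\cE(A,B)=\Ext^1_\cC(A,B)$.

Write a class in $\Ext^2_\cE(A,B)$ as a product $\eta\xi$, where $\xi$ is the class of a short exact sequence $0\to C\xrightarrow{u}D\to A\to0$ in $\cE$ and $\eta\in\Ext^1_\cE(C,B)$. As $\Ext^2_\cC(A,B)=0$, we have $\eta=\eta'u$ for some $\eta'\in\Ext^1_\cC(D,B)=\Ext^1_\cE(D,B)$. Since $u\xi=0$, it follows that $\eta\xi=0$ in $\Ext^2_\cE(A,B)$. Thus $\cE$ is hereditary.

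The functor $D^b(\cE)\to D^b(\cC)$ is now bijective on $\Hom(A,B[i])$ for all $A,B\in\cE$ and all $i$, so it is fully faithful. Its essential image is a triangulated subcategory of $\langle E\rangle$ containing $E$. Since $\cE$ is idempotent complete, so is $D^b(\cE)$, by \cite[Thm.~2.8]{BS}. The image is therefore thick, and equals $\langle E\rangle$.
\end{proof}

\section{Equivariant orders}\label{sec:orders}

In this section $X$ is a smooth projective $\G$-variety of dimension $n$.

\begin{definition}\label{def:order}
A {\em $\G$-order} on $X$ is a $\G$-equivariant sheaf of $\cO_X$-algebras $\cA$ which is locally free of finite rank over $\cO_X$, and whose generic fibre is a central simple $k(X)$-algebra of degree $d$ invertible in $k$.
\end{definition}

Let $\coh^\G(X,\cA)$ be the abelian category of coherent $\G$-equivariant $\cA$-modules. Let $\perf^\G(X,\cA)\subseteq D^b(\coh^\G(X,\cA))$ consist of the complexes which, after forgetting the $\G$-action, are locally quasi-isomorphic to bounded complexes of finitely generated projective $\cA$-modules. Because $|\G|$ is invertible, the equivariant $\Ext$ groups are the $\G$-invariants of the non-equivariant ones.

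\begin{example}[$2$-cocycles]\label{ex:cocycle}
Given a $2$-cocycle $\alpha$, let $W$ be the $\alpha$-twisted regular representation, of dimension $|\G|$. The group $\G$ acts on $\End(W)$ by conjugation, and $\cA:=\cO_X\otimes\End(W)$ is a $\G$-order. The functor $F\mapsto F\otimes W^\vee$ identifies $\alpha$-twisted $\G$-equivariant coherent sheaves with $\coh^\G(X,\cA)$. Hence $\perf^{\G,\alpha}(X)\simeq\perf^\G(X,\cA)$.
\end{example}

\subsection{Standard generators}
Fix a very ample $\G$-equivariant line bundle $L$. The forgetful functor $\coh^\G(X,\cA)\to\coh(X)$ has the exact left adjoint
$$\Ind(F):=\bigoplus_{\sigma\in\G}\sigma^\ast F\otimes_{\cO_X}\cA.$$
Put $P_j:=\Ind(L^{j})$. As an $\cA$-module, $P_j$ is isomorphic to $(L^j\otimes\cA)^{\oplus|\G|}$. The next lemma is the evident variant of a result of Orlov \cite{Orlov-gen}.

\begin{lemma}\label{lem:standard}
The module $P_0\oplus\cdots\oplus P_n$ generates $\perf^\G(X,\cA)$.
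\end{lemma}

\begin{proof}
Choose $n+1$ sections of $L$ without common zeros. Applying $\Ind$ to the twists of their Koszul complex shows that every $P_j$ lies in $\langle P_0\oplus\cdots\oplus P_n\rangle$.

Every object of $\coh^\G(X,\cA)$ is a quotient of a finite sum of $P_j$'s. Hence a perfect complex $F$ has a bounded above resolution $Q^\bullet$ by such sums. For $m\gg0$ there is a triangle $Q^{\geq-m}\to F\to K_m[m+1]$ in which $K_m$ is a sheaf. Since $F$ is perfect and $X$ has finite cohomological dimension, there is an integer $m_0$ such that $\Ext^i(F,K)=0$ for all $i>m_0$ and all sheaves $K$. So $F$ is a direct summand of $Q^{\geq-m}$ for large $m$.
\end{proof}

\subsection{Duality}
Consider the equivariant bimodule $\omega_\cA:=\mathcal{H}om_{\cO_X}(\cA,\omega_X)$. For a perfect complex $E$, put $E^\omega:=E\otimes_\cA\omega_\cA$. With $E^\vee:=\mathcal{H}om_\cA(E,\cA)$ we have
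$$\mathcal{H}om_\cA(E,F)\simeq F\otimes_\cA E^\vee,\qquad \mathcal{H}om_{\cO_X}(F\otimes_\cA E^\vee,\omega_X)\simeq\mathcal{H}om_\cA(F,E^\omega).$$
Applying Serre duality on $X$ and taking $\G$-invariants, we obtain
\begin{equation}\label{eq:Serre}
\Ext^i(E,F)^\ast\simeq\Ext^{n-i}(F,E^\omega)
\end{equation}
for $E\in\perf^\G(X,\cA)$ and $F\in D^b(\coh^\G(X,\cA))$.

Since $X$ is normal, the reduced trace defines a map $\trd\colon\cA\to\cO_X$. It gives an equivariant map of bimodules
\begin{equation}\label{eq:trace}
\cA\otimes\omega_X\longrightarrow\omega_\cA,\qquad a\otimes s\longmapsto\big(b\mapsto\trd(ab)\,s\big),
\end{equation}
which is invertible wherever $\cA$ is Azumaya.

\section{Elementary modifications}

We keep the notations of \S\ref{sec:orders}, and assume that $n\geq2$ and that $\G$ acts faithfully. Let $U\subseteq X$ be the dense $\G$-stable open subset where $\G$ acts freely and $\cA$ is Azumaya. For $z\in U$ the fibre $\cA(z)$ is a matrix algebra. Hence $\coh^\G(X,\cA)$ has a unique simple object $S_z$ supported on the orbit $\G z$. It is perfect, since $X$ is smooth and $\cA$ is Azumaya near $\G z$.

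\subsection{Modifications}
Let $V\in\coh^\G(X,\cA)$ be locally free over $\cA$ of positive rank. A {\em modification} of $V$ is an equivariant submodule $V'\subseteq V$ such that $V/V'\simeq S_{z_1}\oplus\cdots\oplus S_{z_r}$ for points $z_i\in U$ in distinct orbits, with $r\geq0$. The support of $V/V'$ is called its {\em centre}.

A modification $V'$ is perfect. It agrees with $V$ away from the centre, and over $U$ the functor $(-)^\omega$ is identified with $-\otimes\omega_X$ by \eqref{eq:trace}. Consequently $V'^\omega$ is a subsheaf of the vector bundle $V^\omega$, equal to it away from the centre.

Let $z\in U$ be a point outside the centre. Write the fibre as $V'(z)=W_z\otimes k^d$, where $k^d$ is the simple $\cA(z)$-module. Since the orbit of $z$ is free, every hyperplane $H\subset W_z$ determines an equivariant surjection $V'\to S_z$. Its kernel $V'(z,H)$ is again a modification of $V$.

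\begin{lemma}\label{lem:Hartogs}
Let $E'\subseteq E$ and $F$ be objects of $\coh^\G(X,\cA)$. Suppose that $E/E'$ is supported on a finite set $Z$, and that $F$ is locally free over $\cO_X$ near $Z$. Then the restriction map $\Hom(E,F)\to\Hom(E',F)$ is bijective.
\end{lemma}

\begin{proof}
We may take $Z$ to be the support of $E/E'$, which is $\G$-stable. Let $j$ be the inclusion of its complement. Since $n\geq2$, the sheaf $F$ agrees with the underived direct image $j_\ast j^\ast F$. Both groups are therefore equal to $\Hom(j^\ast E,j^\ast F)$.
\end{proof}

\begin{proposition}\label{prop:kill}
Assume that $H^0(X,\omega_X)^\G=0$. Let $V$ be as above, let $F\in\coh^\G(X,\cA)$, and let $\Sigma\subset X$ be a finite $\G$-stable set. There exists a modification $V'\subseteq V$, with centre disjoint from $\Sigma$, such that
$$\Hom(V',V'^\omega)=0\qquad\text{and}\qquad\Hom(F,V'^\omega)=0.$$
\end{proposition}

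\begin{proof}
Among the modifications with centre disjoint from $\Sigma$, choose $V'$ so that $\Hom(V'\oplus F,V'^\omega)$ has minimal dimension. Let $U'$ be the complement in $U$ of $\Sigma$ and of the centre of $V'$. Take $z\in U'$ and a hyperplane $H\subset W_z$, and put $V'':=V'(z,H)$. By Lemma \ref{lem:Hartogs},
$$\Hom(V''\oplus F,V''^\omega)\subseteq\Hom(V''\oplus F,V'^\omega)=\Hom(V'\oplus F,V'^\omega).$$
By minimality this inclusion is an equality. In other words, every morphism $V'\oplus F\to V'^\omega$ sends $V''\oplus F$ into $V''^\omega$, for every choice of $z$ and $H$.

Let $\psi\colon F\to V'^\omega$. The hyperplanes of $W_z$ have zero intersection, so the fibre of $\psi$ vanishes at every $z\in U'$. As $V'^\omega$ is a subsheaf of a vector bundle, $\psi=0$.

Let $\varphi\colon V'\to V'^\omega$. Its fibre at $z\in U'$ is an element of $\End(W_z)\otimes\omega_X(z)$ which preserves every hyperplane, so it is a scalar. Hence $\varphi|_{U'}=\id\otimes s$ for an $n$-form $s$ on $U'$. The form $s$ is $\G$-invariant because $\varphi$ is equivariant.

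We claim that $s$ is regular on $X$. By Lemma \ref{lem:Hartogs}, $\varphi$ extends to a morphism $V\to V^\omega$. In a local basis of $V$ over $\cA$, this morphism is a matrix whose entries are regular sections of $\omega_\cA$. Generically, its diagonal entries are the map $b\mapsto\trd(b)s$. Evaluating at $b=1$ shows that $d\cdot s$ is regular, and $d$ is invertible. This proves the claim. Thus $s\in H^0(X,\omega_X)^\G=0$, and $\varphi=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:top}}
Let $V:=P_0\oplus\cdots\oplus P_n$ be the generator of Lemma \ref{lem:standard}. It has amplitude at most $n$ by \eqref{eq:Serre}.

(i) Let $s\neq0$ be an invariant $n$-form and $E$ any generator. Through \eqref{eq:trace}, $s$ gives a morphism $E\to E^\omega$ which is invertible at the generic point of $X$. The generic stalk of $E$ is non-zero, since $V\in\langle E\rangle$. So this morphism is non-zero, and $\Ext^n(E,E)\neq0$ by \eqref{eq:Serre}.

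(ii) We construct the generator in four steps.

{\em Step 1: an auxiliary module.} The sheaf $\mathcal{H}om_\cA(V,P_{-m}^\omega)$ is the twist of a fixed vector bundle by $L^{-m}$. Hence we can choose $m$ such that
\begin{equation}\label{eq:negative}
\Hom(V,P_{-m}^\omega)=0.
\end{equation}
By Proposition \ref{prop:kill} there is a modification $B\subseteq P_{-m}$, with centre $Z_0$ say, such that
\begin{equation}\label{eq:B}
\Hom(B,B^\omega)=0.
\end{equation}

{\em Step 2: two modifications of $V$.} Apply Proposition \ref{prop:kill} twice with $F=B$. We obtain modifications $V_1,V_2\subseteq V$, with centres $Z_1,Z_2$, such that $Z_0,Z_1,Z_2$ are pairwise disjoint and
\begin{equation}\label{eq:Vi}
\Hom(V_i,V_i^\omega)=0,\qquad\Hom(B,V_i^\omega)=0\qquad(i=1,2).
\end{equation}
Put $V':=V_1\cap V_2$. This is a modification of $V$ with centre $Z_1\cup Z_2$.

{\em Step 3: the generator.} For each orbit $\G z\subseteq Z_1\cup Z_2$ choose a surjection $B\to S_z$, and let $B_z$ be its kernel. It is a modification of $P_{-m}$, since $z\notin Z_0$. Define the torsion-free sheaf
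$$E:=V'\oplus B\oplus\bigoplus_{\G z\subseteq Z_1\cup Z_2}B_z.$$
The category $\langle E\rangle$ contains each $S_z=B/B_z$. It therefore contains $V/V'$, and hence $V$. So $E$ is a generator.

{\em Step 4: vanishing.} Both $E$ and $E^\omega$ are sheaves, so \eqref{eq:Serre} gives $\Ext^i(E,E)=0$ for $i>n$. It remains to show that $\Hom(E,E^\omega)=0$. Let $B'$ and $B''$ each denote $B$ or one of the $B_z$. Using Lemma \ref{lem:Hartogs} together with \eqref{eq:Vi}, \eqref{eq:negative} and \eqref{eq:B}, respectively, we find
\begin{align*}
\Hom(V',V'^\omega)&\subseteq\Hom(V',V_1^\omega)=\Hom(V_1,V_1^\omega)=0,\\
\Hom(V',B'^\omega)&\subseteq\Hom(V',P_{-m}^\omega)=\Hom(V,P_{-m}^\omega)=0,\\
\Hom(B',B''^\omega)&\subseteq\Hom(B',B^\omega)=\Hom(B,B^\omega)=0.
\end{align*}
In the first line, $V_1/V'$ is supported on $Z_2$, where $V_1^\omega$ is locally free. In the third line, $B/B'$ is supported away from $Z_0$.

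Finally, the support of $B/B'$ is empty or a single orbit, so it misses $Z_i$ for some $i\in\{1,2\}$. For this $i$, Lemma \ref{lem:Hartogs} and \eqref{eq:Vi} give
$$\Hom(B',V'^\omega)\subseteq\Hom(B',V_i^\omega)=\Hom(B,V_i^\omega)=0.$$
This is the reason for using two modifications in Step 2. We conclude that $\Ext^n(E,E)=0$. \qed

\section{Surfaces and conic bundles}

\subsection*{Proof of Theorem \ref{thm:main}}
By Example \ref{ex:cocycle}, $\perf^{\G,\alpha}(X)\simeq\perf^\G(X,\cA)$ for a $\G$-order $\cA$.

Assume (i). Theorem \ref{thm:top}(ii) provides a generator $E\in\coh^\G(X,\cA)$ with $\Ext^i(E,E)=0$ for $i\geq2$. Proposition \ref{prop:hereditary} then gives (iii).

Assume (iii). Represent a generator by a bounded complex over the hereditary exact category. The direct sum of the terms of this complex is a generator of amplitude at most one, which gives (ii).

Finally, (ii) implies (i) by Theorem \ref{thm:top}(i). \qed

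\begin{example}[Amplitude of surfaces]
Let $\G$ be trivial. A surface has amplitude two exactly when $p_g>0$. A rational surface has a full exceptional collection \cite{Orlov-bl}, and so has amplitude zero.

A generator of amplitude zero is a silting object. Its existence forces $K_0$ to be free of finite rank; see \cite[Thm.~2.27]{AI}. A non-trivial torsion line bundle $N$ gives a non-zero torsion class $[N]-[\cO_X]$ in $K_0$. Therefore a surface with $p_g=0$ and with torsion in its Picard group has amplitude exactly one. Over $\mathbb{C}$ this covers Enriques surfaces, bielliptic surfaces, and the classical Godeaux surface. Each of them yields a hereditary exact category with torsion in its Grothendieck group and with a smooth proper derived category.
\end{example}

\subsection*{Proof of Theorem \ref{thm:lines}}
If such line bundles exist, then $p_g(X)=p_g(\widetilde X)=\dim\Ext^2(N_1,N_1)=0$.

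Conversely, assume that $p_g(X)=0$. Let $L$ be a very ample $\G$-equivariant line bundle. Choose $M:=L^{-m}$ with $m$ so large that
\begin{equation}\label{eq:M}
H^0(X,\omega_X\otimes M\otimes L^{-j})=0\qquad(j=0,1,2).
\end{equation}
Choose six pairwise disjoint finite $\G$-stable sets $Z'_j,Z''_j\subset X$, $j=0,1,2$, with the following property: for $N\in\{M,\cO_X,L,L^2\}$, a section of $\omega_X\otimes L^j\otimes N^{-1}$ which vanishes on $Z'_j$, or on $Z''_j$, is zero. They can be chosen one after the other, because these spaces of sections are finite dimensional and the complement of a finite set is dense.

Let $\pi\colon\widetilde X\to X$ be the blow-up of their union. Let $D'_j$ and $D''_j$ be the exceptional divisors over $Z'_j$ and $Z''_j$, and put $D':=\sum_jD'_j$ and $D'':=\sum_jD''_j$. Our eight line bundles are
\begin{gather*}
A_j:=\pi^\ast L^j(-2D'_j-2D''_j)\quad(j=0,1,2),\\
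\pi^\ast M,\quad\pi^\ast M(-D'),\quad\pi^\ast M(-2D'),\quad\pi^\ast M(-D''),\quad\pi^\ast M(-2D'').
\end{gather*}
They are all $\G$-equivariant.

Taking cones and direct summands, the last five produce $\cO_e$ and $\cO_e(1)$ for every exceptional curve $e$. The cokernel of $A_j\subset\pi^\ast L^j$ is an iterated extension of such sheaves, so we also obtain $\pi^\ast L^j$ for $j=0,1,2$. By Lemma \ref{lem:standard} (for the trivial group and $\cA=\cO_X$) and the blow-up formula \cite[Thm.~4.3]{Orlov-bl}, the eight line bundles generate $\perf(\widetilde X)$.

Let $N$ and $N'$ be two of them. The group $\Ext^2(N,N')$ is dual to the space of sections of $\omega_{\widetilde X}\otimes N\otimes N'^{-1}$, where $\omega_{\widetilde X}=\pi^\ast\omega_X(D'+D'')$. This line bundle has the form $\pi^\ast K(\sum_ea_ee)$. Its sections embed in $H^0(X,K)$, and they vanish at $\pi(e)$ whenever $a_e<0$. There are three cases.
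\begin{itemize}
\item If $N=N'$, or if both are among the last five, then $K=\omega_X$, which has no sections.
\item If $N$ is among the last five and $N'=A_j$, then $K$ has no sections by \eqref{eq:M}.
\item If $N=A_j$ and $N'\neq A_j$, then at least one of the divisors $D'_j,D''_j$ does not occur in $N'$. On its components $a_e=1-2<0$. So every section vanishes on $Z'_j$ or on $Z''_j$, and is zero.
\end{itemize}
Hence $\Ext^2(N,N')=0$ in all cases. \qed

\subsection*{Proof of Corollary \ref{cor:conic}}
Let $\cA$ be the sheaf of even Clifford algebras of the conic bundle. It is locally free of rank four. The generic conic is smooth, so the generic fibre of $\cA$ is a quaternion algebra. Thus $\cA$ is an order for the trivial group. By \cite[Thm.~4.2]{Kuz}, $\perf(Q)$ has a semi-orthogonal decomposition with components $D^b(\coh(X,\cA))$ and $\perf(X)$.

Since $Q$ is smooth, $\Ext^i(F,S)=0$ for $i\gg0$, for every coherent $\cA$-module $F$ and every simple $\cA$-module $S$. Hence every stalk of $F$ has finite projective dimension, and $D^b(\coh(X,\cA))=\perf(X,\cA)$. Both components have amplitude at most one by Theorem \ref{thm:top}(ii), and Lemma \ref{lem:gluing} applies. \qed

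\section{Amplitude two}

Shifting the summands of a generator does not change the total degree of a cycle of extensions between them. If the cycles of large degree are also long, then shifts can spread their degree over many small steps. We produce long cycles with a chain of $(-2)$-curves.

\subsection{A chain of rational curves}\label{sub:chain}
Fix an integer $r\geq1$. Let $S$ be obtained from $\bbP^2$ by $r+1$ successive blow-ups of points, where each centre after the first lies on the most recent exceptional curve and on no other. Let $D_0,\ldots,D_r$ be the total transforms of the exceptional curves, so that $D_i\cdot D_j=-\delta_{ij}$. The divisors $R_l:=D_{l-1}-D_l$, $1\leq l\leq r$, form a chain of smooth rational $(-2)$-curves. Put
$$L_l:=\cO_S(-D_l)\quad(0\leq l\leq r),\qquad F_l:=L_l|_{R_l}\quad(1\leq l\leq r).$$
There are exact sequences
\begin{equation}\label{eq:chain}
0\longrightarrow L_{l-1}\longrightarrow L_l\longrightarrow F_l\longrightarrow0.
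\end{equation}

\begin{lemma}\label{lem:chain}
\begin{itemize}
\item[(i)] The sequence $(\omega_S,\cO(-2),\cO(-1),L_0,\ldots,L_r)$ is a full exceptional collection, where $\cO(1)$ is pulled back from $\bbP^2$.
\item[(ii)] Say that $L_l$ and $F_l$ have {\em position} $l$. Let $K,K'$ be two of these sheaves, of positions $l,l'$, at least one of which is a torsion sheaf. Then $\Ext^\ast(K,K')$ lies in degrees $\leq2$ if $l=l'$, lies in degree $1$ if $|l-l'|=1$, and vanishes otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The blow-up formula \cite{Orlov-bl} gives the full exceptional collection
$$(\cO(-2),\cO(-1),\cO_S,\cO_{D_0},\ldots,\cO_{D_r}).$$
The left mutation of $\cO_{D_l}$ through $\cO_S$ is $L_l$, up to a shift. After these mutations $\cO_S$ is the last object. Moving it to the front turns it into $\omega_S$, up to a shift; see \cite{BK}.

(ii) The degree of $L_l\otimes L_i^{-1}$ on $R_l$ is $(D_i-D_l)\cdot R_l=\delta_{i,l}-\delta_{i,l-1}-1$. Therefore $\Ext^\ast(L_i,F_l)$ lies in degree $0$ if $l=i$, lies in degree $1$ if $l=i+1$, and vanishes otherwise. Since $\omega_S|_{R_l}$ is trivial, Serre duality shows that $\Ext^\ast(F_l,L_i)$ lies in degree $2$, lies in degree $1$, and vanishes in the same three cases.

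The curves $R_l$ and $R_{l'}$ are disjoint when $|l-l'|\geq2$. When $|l-l'|=1$ they meet transversally in one point, so $\Ext^\ast(F_l,F_{l'})$ lies in degree $1$. Lastly, $\Ext^\ast(F_l,F_l)$ lies in degrees $\leq\dim(S)=2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:two}}
Embed $X$ equivariantly in the projective space $\bbP^N$ of a linear representation of $\G$. Put
$$n:=N+2,\qquad c:=n-\dim(X)\geq2,\qquad r:=(c-1)n.$$
Let $S$ be the surface of \S\ref{sub:chain} for this $r$, with trivial $\G$-action, and choose a point $p\in S$ outside $D_0$. We define
$$f\colon Y\longrightarrow\bbP^N\times S$$
to be the blow-up along $X\times\{p\}$. The centre has codimension $c$, and $Y$ is a smooth projective rational $\G$-variety of dimension $n$. Let $\iota\colon D\to Y$ be the exceptional divisor and $\pi\colon D\to X$ its projection.

Item (ii) follows from the blow-up formulas. The correspondences which split off $\mathfrak{h}(X)\otimes\mathbb{L}$ from $\mathfrak{h}(Y)$ are $\G$-equivariant. Similarly, Orlov's semi-orthogonal decomposition gives
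$$U^\G(Y)\simeq U^\G(\bbP^N\times S)\oplus U^\G(X)^{\oplus(c-1)};$$
see \cite[\S\S9--10]{Tab}.

To prove item (i) we use two standard facts. First,
\begin{equation}\label{eq:push}
f_\ast\cO_Y(aD)\simeq\cO_{\bbP^N\times S}\qquad(0\leq a\leq c-1).
\end{equation}
Second, $\perf(Y)$ is generated by $f^\ast\perf(\bbP^N\times S)$ together with the objects
\begin{equation}\label{eq:Orlov}
\iota_\ast\pi^\ast K\otimes\cO_Y(-jD),\qquad K\in\perf(X),\quad0\leq j\leq c-2.
\end{equation}
This is obtained from \cite[Thm.~4.3]{Orlov-bl} by taking duals.

Let $T:=\bigoplus_{i=0}^N\cO_{\bbP^N}(i)$. It generates $\perf(\bbP^N)$ and has self-extensions only in degree $0$. Its restriction to $X$ generates $\perf(X)$, by Lemma \ref{lem:standard}. Consider the $\G$-equivariant objects
\begin{align*}
A_j&:=f^\ast(T\boxtimes L_{jn})\otimes\cO_Y(-jD)&&(0\leq j\leq c-1),\\
C_l&:=f^\ast(T\boxtimes F_l)&&(1\leq l\leq r).
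\end{align*}
We give $A_j$ the position $jn$ and $C_l$ the position $l$, and we shift each object by its position:
$$E:=\bigoplus_jA_j[jn]\oplus\bigoplus_lC_l[l].$$

{\em Step 1: $\amp(E)\leq2$.} We must show that for any two of these objects $K,K'$, of positions $l,l'$,
\begin{equation}\label{eq:bound}
\Ext^e(K,K')=0\quad\text{for }e>2+l'-l.
\end{equation}

Suppose that one of the two objects is some $C_i$. Its support is disjoint from $D$. Near this support $f$ is an isomorphism and $\cO_Y(D)$ is trivial. So $\Ext^\ast(K,K')$ is the tensor product of $\End(T)$ with the corresponding $\Ext$ group on $S$, and \eqref{eq:bound} follows from Lemma \ref{lem:chain}(ii).

Suppose now that $K=A_j$ and $K'=A_{j'}$. If $j<j'$, then $l'-l\geq n$. Extensions between vector bundles on $Y$ vanish above degree $n$, so \eqref{eq:bound} holds. If $j\geq j'$, then \eqref{eq:push} and the projection formula give
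$$\Ext^\ast(A_j,A_{j'})\simeq\End(T)\otimes\Ext^\ast(L_{jn},L_{j'n}).$$
By Lemma \ref{lem:chain}(i), this vanishes for $j>j'$ and lies in degree $0$ for $j=j'$. This proves \eqref{eq:bound}.

{\em Step 2: the subcategory $\langle E\rangle$.} We have $C_l\otimes\cO_Y(-jD)\simeq C_l$. The sequences \eqref{eq:chain} therefore show that $\langle E\rangle$ contains
$$f^\ast(T\boxtimes L_l)\otimes\cO_Y(-jD)\qquad\text{for all }0\leq l\leq r\text{ and }0\leq j\leq c-1.$$
For fixed $l$, the cone of the natural map from the object with index $j+1$ to the object with index $j$ is $\iota_\ast\pi^\ast(T|_X)\otimes\cO_Y(-jD)$. Hence $\langle E\rangle$ contains all the objects \eqref{eq:Orlov}. Taking $j=0$, it also contains every $f^\ast(T\boxtimes L_l)$.

{\em Step 3: completing the generator.} By Lemma \ref{lem:gluing}, the subcategory of $\perf(S)$ generated by $\omega_S,\cO(-2),\cO(-1)$ has a generator $Q$ of amplitude zero. Put $E_0:=f^\ast(T\boxtimes Q)$, which also has amplitude zero. By Step 2 and Lemma \ref{lem:chain}(i), $E_0\oplus E$ generates $\perf(Y)$.

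We have $\Ext^\ast(L_l,Q)=0$ for all $l$, and hence $\Ext^\ast(F_l,Q)=0$ by \eqref{eq:chain}. Together with \eqref{eq:push}, this gives $\Ext^\ast(E,E_0)=0$. As in Lemma \ref{lem:gluing}, for $m\gg0$ the object $E':=E_0[-m]\oplus E$ is a generator of $\perf(Y)$ of amplitude at most two.

{\em Step 4: the equivariant category.} Every equivariant perfect complex is a direct summand of the induction of its underlying complex, because $|\G|$ is invertible. Hence $\Ind(E')$ generates $\perf^\G(Y)$. Since $E'$ is $\G$-equivariant, the complex underlying $\Ind(E')$ is $E'^{\oplus|\G|}$. The equivariant self-extensions of $\Ind(E')$ form a subspace of the non-equivariant ones, so $\amp(\Ind(E'))\leq2$. \qed

\begin{example}[Hypersurfaces]
Assume that $\mathrm{char}(k)=0$, and let $X\subset\bbP^{m+1}$ be a smooth hypersurface of degree at least $m+2$, with $m\geq2$. The variety $Y$ has dimension $m+3$ and $h^{m+1,1}(Y)\neq0$. By Theorem \ref{thm:two} and Corollary \ref{cor:level}, its amplitude is exactly two. Thus a smooth proper dg algebra with no cohomology above degree two can have Hochschild homology in arbitrarily large degrees.
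\end{example}

\end{document}
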